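\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}

\def\CC{\mathbb C}\def\RR{\mathbb R}\def\ZZ{\mathbb Z}
\def\cL{\mathcal L}\def\cE{\mathcal E}\def\cW{\mathcal W}
\def\d{\mathrm d}\def\dd{\partial}
\def\Obs{\mathrm{Obs}}\def\BV{\mathrm{BV}}
\DeclareMathOperator{\Str}{Str}

\title{Holomorphic Poisson Field Theories and Parity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Elliott and Williams that Poisson BF theory on $\CC^{2n}\times\RR^m$ has a translation invariant quantization on which translations act homotopically trivially. The proof covers every $n$ and $m$. It rests on one fact: the wheels in the flow equation and in the quantum master equation are odd functions of the square root of the scale. It uses no Gelfand--Fuchs cohomology, no finiteness theorem and no existence theorem for counterterms.
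\end{abstract}

\maketitle

\section{Introduction}

This paper concerns \emph{Poisson BF theory}, the field theory on $\CC^{2n}\times\RR^m$ which Elliott and Williams \cite{EW} obtained from BF theory by using the holomorphic Poisson bracket as the Lie bracket. Its quantization at scale $L$ is governed by wheel diagrams. We use three properties of these diagrams.
\begin{enumerate}
\item If $m$ is even, the wheels vanish, because each is the negative of its own transpose (Lemma \ref{even}).
\item If $m$ is odd, the wheels are odd functions of $\sqrt L$, as one sees by rescaling the loop momentum (Lemma \ref{odd}).
\item The leading term of an anomaly is independent of $L$. If it is also odd in $\sqrt L$, it is zero (Lemma \ref{rigid}).
\end{enumerate}

\subsection{Earlier Approaches}
The proof in \cite{EW} treats $m$ even and $m=1,3,5$. It starts from a one-loop finiteness theorem. For even $m\ge2$ it then applies a spectral sequence to the description of holomorphic anomalies in \cite{Wil}. For $m=0,1,3,5$ it identifies the anomaly with a cohomology class of the Lie algebra of formal Hamiltonian vector fields, and uses the computation of Gelfand, Kalinin and Fuchs \cite{GKF}.

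Gwilliam, Rabinovich and Williams \cite{GRW} later proved one-loop finiteness and the vanishing of the one-loop anomaly for all topological-holomorphic theories with $m\ge1$, by estimating wheel integrals as the ultraviolet cutoff is removed. Wang and Williams \cite{WW} treated higher loops by compactifying spaces of Schwinger parameters. Thus existence for all $m$ is already known. These theorems apply to far more theories than ours, but they do not dispose of the anomaly when $m=0$. The argument below includes that case, and it never introduces a cutoff that must be removed.

Our two parity arguments are classical in other settings. Ray and Singer \cite{RS} showed that analytic torsion is trivial in even dimensions by duality, and metric independent in odd dimensions because the heat expansion has no constant term. The first argument also underlies Furry's theorem \cite{Fur} and the unimodularity of cyclic $L_\infty$ algebras with even pairing \cite{BL}. It parallels the absence of gravitational anomalies in dimension $4k$ \cite{AGW}, which is noted in \cite{EW}. We use the flow equation in Polchinski's differential form \cite{Pol}, and we write BF diagrams as trees and supertraces following Mnev \cite{Mn}. Our contribution is to show that these elementary tools suffice here.

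\subsection{Goals of this Paper}
As in \cite[Definition 1.4]{EW}, a factorization algebra on $\RR^N$ is \emph{de Rham topological} if translations act smoothly on it and there are derivations $\eta(v)$ of degree $-1$, linear in $v\in\RR^N$, such that
\begin{equation}\label{dR}
[\d,\eta(v)]=\dd_v,\qquad [\eta(u),\eta(v)]=0 .
\end{equation}
The following statement contains both the quantization theorem \cite[Theorem 3.4]{EW} and the theorem on translations \cite[Theorem 1.8]{EW}.

\begin{theorem}[See Theorem \ref{quantization}, Proposition \ref{classical} and Theorem \ref{quantum}]
For all $n\ge1$ and $m\ge0$, Poisson BF theory on $\CC^{2n}\times\RR^m$ has a translation invariant quantization which is exact at one loop. All translations, including the holomorphic ones, act homotopically trivially: the factorization algebras of classical and of quantum observables are de Rham topological.
\end{theorem}

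From the literature we take only the definition of a quantization \cite{Cos} and the construction of its observables \cite{CG}.

\begin{remark}
Section 5 of \cite{EW} uses a stronger formulation, taken from \cite{ES}, which adds the condition $[\dd_u,\eta(v)]=0$ to \eqref{dR}. For the standard translation action this extra condition cannot be met, even classically. We prove this in Proposition \ref{strict}, which is not needed for the theorem above.
\end{remark}

\section{The Classical Field Theory}\label{sec:classical}

Let $Y=\CC^{2n}\times\RR^m$ and $N=\dim_\RR Y=4n+m$. Choose coordinates $z_1,\dots,z_{2n},t_1,\dots,t_m$, where $z_i$ and $w_i=z_{n+i}$ are Darboux coordinates, so that $\{z_i,w_j\}_\Pi=\delta_{ij}$. Let $\Lambda$ be the exterior algebra on the $2n+m$ forms $\d\bar z_i,\d t_j$. Then $\cL=C^\infty(Y)\otimes\Lambda$ is a dg Lie algebra, with
\[
Q=\bar\dd+\d_{\RR^m},\qquad [f\otimes\lambda,\,g\otimes\mu]=\{f,g\}_\Pi\otimes\lambda\wedge\mu .
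\]

\begin{definition}[\cite{EW}]
\emph{Poisson BF theory} has fields $(A,B)\in\cE=\cL[1]\oplus\cL^![-2]$, where $\cL^!$ is the density-valued dual of $\cL$. Its action is $\int B\wedge QA+I$, where $I=\frac12\int B\wedge[A,A]$.
\end{definition}

The dg Lie axioms give the classical master equation $QI+\frac12\{I,I\}_\BV=0$. All commutators are graded. As usual, we allow fields to have coefficients in an auxiliary Grassmann algebra, so that $A$ is an odd element of $\cL$.

On Schwartz sections of $\cL$ there is a pairing $(\alpha,\beta)=\int\alpha\wedge\beta\wedge\d^{2n}z$. Define the transpose of an operator by $(T\alpha,\beta)=(-1)^{|T||\alpha|}(\alpha,T^t\beta)$, so that $(ST)^t=(-1)^{|S||T|}T^tS^t$. The pairing matches $\cL^i$ with $\cL^{2n+m-i}$. Hence the supertrace of an operator whose kernel is a Schwartz function on $Y\times Y$ satisfies
\begin{equation}\label{str}
\Str(T^t)=(-1)^m\Str(T).
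\end{equation}

For a constant complex vector field $v$, let $\dd_v$ be the derivative along $v$ and $\iota_v$ the contraction with $v$ on $\Lambda$. For $a\in\cL$ we have
\begin{equation}\label{skew}
\dd_v^t=-\dd_v,\qquad \iota_v^t=-\iota_v,\qquad [a,-]^t=-[a,-].
\end{equation}
Indeed, each of these operators is a derivation of the wedge product whose values integrate to zero. For the last one this holds because $\{f,g\}_\Pi=\sum\dd_{z_i}(\Pi^{ij}f\,\dd_{z_j}g)$.

\section{Quantization and Anomalies}

\subsection{Background on Quantization}
We use the gauge fixing operator
\[
Q^*=-4\sum_i\dd_{z_i}\iota_{\dd/\dd\bar z_i}-\sum_j\dd_{t_j}\iota_{\dd/\dd t_j}.
\]
It squares to zero, and $D=[Q,Q^*]$ is the nonnegative Euclidean Laplacian. Put
\[
K_L=e^{-LD},\qquad P_L=\int_0^LQ^*K_s\,\d s,\qquad \dot P_L=Q^*K_L ,
\]
so that $[Q,P_L]=1-K_L$. By \eqref{skew}, each of these three operators equals its transpose. They are Fourier multipliers preserving Schwartz sections. The symbols of $K_L$ and $P_L$ are
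\begin{equation}\label{symbols}
e^{-Lp^2}\quad\text{and}\quad Q^*(p)\,L\,g(Lp^2),\qquad\text{where } g(x)=\int_0^1e^{-sx}\,\d s .
\end{equation}

For a Fourier multiplier $T$ on $\cL$, let $\triangle_T$ be the operator on functionals which contracts an $A$-leg with a $B$-leg using the kernel of $T$. Let $\{F,-\}_T=[\triangle_T,F]-\triangle_TF$ be the associated bracket, which joins two functionals by an edge labelled $T$. Signs are fixed so that $[Q,\triangle_T]=\triangle_{[Q,T]}$ and $\{-,-\}_1=\{-,-\}_\BV$.

\begin{definition}[{\cite[Chapters 3 and 5]{Cos}}]\label{def:quant}
A \emph{translation invariant quantization} is a family $I[L]$, $L>0$, of translation invariant functionals of degree zero. They are formal power series in $\hbar$ and the fields, with kernels decaying rapidly away from the diagonal, and they satisfy the following conditions.
\begin{enumerate}
\item \emph{Flow equation:} $\dd_LI[L]=\hbar\triangle_{\dot P_L}I[L]+\frac12\{I[L],I[L]\}_{\dot P_L}$.
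\item \emph{Locality:} as $L\to0$, every Taylor coefficient of $I[L]$ has an asymptotic expansion in local functionals, and $I[L]\to I$ modulo $\hbar$.
\item \emph{Quantum master equation:} $\Theta[L]:=QI[L]+\hbar\triangle_{K_L}I[L]+\frac12\{I[L],I[L]\}_{K_L}$ vanishes.
\end{enumerate}
\end{definition}

The flow equation says that $\dd_L-\hbar\triangle_{\dot P_L}$ annihilates $e^{I[L]/\hbar}$. Integrating it gives the usual formula for $I[L']$ as a sum over graphs with vertices $I[L]$. Given a solution, we say that a family $E[L]$ is \emph{carried by the flow} if the same operator annihilates $E[L]e^{I[L]/\hbar}$, that is, if
\begin{equation}\label{linear}
\dd_LE=\hbar\triangle_{\dot P_L}E+\{I[L],E\}_{\dot P_L}.
\end{equation}
For example, $\Theta$ is carried by the flow. Indeed, $\Theta e^{I[L]/\hbar}=\hbar(Q+\hbar\triangle_{K_L})e^{I[L]/\hbar}$, and $Q+\hbar\triangle_{K_L}$ commutes with $\dd_L-\hbar\triangle_{\dot P_L}$ because $\dd_LK_L=-[Q,\dot P_L]$.

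\subsection{Quantization of Poisson BF Theory}

\begin{theorem}\label{quantization}
For all $n\ge1$ and $m\ge0$, Poisson BF theory has a translation invariant quantization $I[L]=I_0[L]+\hbar I_1[L]$ in which $I_1$ depends only on $A$. If $m$ is even, then $I_1=0$.
\end{theorem}

The proof has three steps.
\begin{enumerate}
\item We define odd families of functionals and show that they can be integrated in $L$ (Lemma \ref{integrate}).
\item We deduce a vanishing criterion for families carried by the flow (Lemma \ref{rigid}).
\item We show that the wheels form odd families (Lemmas \ref{even} and \ref{odd}).
\end{enumerate}

Let $I_0[L]$ be the sum over trees with vertices $I$ and edges $P_L$. Every such tree has exactly one $B$-leg. Taking this leg as the root gives
\begin{equation}\label{trees}
I_0[L]=\tfrac12\int B\wedge[a,a],\qquad\text{where}\quad a=A-\tfrac12P_L[a,a]
\end{equation}
determines $a$ as a formal power series in $A$. Differentiating a tree in $L$ marks one edge with $\dot P_L$, so $\dd_LI_0=\frac12\{I_0,I_0\}_{\dot P_L}$. Also $I_0[0]=I$. Since $I_0$ is at least cubic, the operators $\{I_0,-\}_T$ strictly raise polynomial degree.

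Under the Fourier transform, a translation invariant $k$-linear functional is described by its \emph{symbol}. This is a function of momenta $p=(p_1,\dots,p_k)$ with $\sum p_i=0$, valued in a finite-dimensional space. Polynomial symbols correspond to local functionals.

Call an entire function $h$ \emph{admissible} if
\[
|h(p)|\le C(1+|p|)^Ce^{C|\operatorname{Im}p|^2}
\]
for some $C$. Admissibility is preserved by sums, products and real linear substitutions, and by derivatives thanks to Cauchy's inequality. Shifting the contour shows that the corresponding kernels have Gaussian decay away from the diagonal.

\begin{definition}
Put $r=\sqrt L$. A family $F[L]$ of translation invariant functionals is \emph{odd} if the symbol of each Taylor coefficient is a finite sum of terms
\[
r^jh(rp),\qquad j\in\ZZ,\quad h\text{ admissible},
\]
each of which is an odd function of $r\in\RR\setminus\{0\}$. \emph{Even} families and symbols are defined in the same way. For families and symbols, these words never refer to cohomological degree.
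\end{definition}

Taylor's theorem, applied to $h$, shows that an even or odd family has an asymptotic expansion in local functionals as $L\to0$. In the odd case the exponents of $L$ lie in $\frac12+\ZZ$.

Both $e^{-p^2}$ and $g(p^2)$ are bounded in absolute value by $e^{|\operatorname{Im}p|^2}$. Thus the symbols \eqref{symbols} are even, and so is every monomial $p^\alpha=r^{-|\alpha|}(rp)^\alpha$. Joining two functionals by an edge multiplies symbols, after a linear substitution of momenta. Therefore $I_0[L]$ is even, and the operators $Q$, $\{I_0,-\}_{K_L}$ and $\{I_0,-\}_{\dot P_L}$ preserve odd families.

\begin{lemma}\label{integrate}
The operator $\dd_L$ is injective on odd families, and every odd family has an odd antiderivative.
\end{lemma}

\begin{proof}
An odd symbol is analytic in $r\in\CC\setminus\{0\}$. If it is constant for $r>0$, it is both constant and odd, so it is zero.

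To integrate $r^jh(rp)$, split $h$ into its Taylor terms of degree less than $|j|$ and a remainder $h_+$. Each Taylor term gives a monomial in $p$ times $L^\nu$ with $\nu\in\frac12+\ZZ$, which has an antiderivative of the same form. The remainder has the odd antiderivative
\[
2r^{j+2}\int_0^1s^{j+1}h_+(srp)\,\d s .
\]
By Taylor's formula, $s^{j+1}h_+(sp)$ is admissible uniformly in $0<s\le1$. So the integral is an admissible function of $rp$.
\end{proof}

\begin{lemma}\label{rigid}
Suppose that $I_0+\hbar I_1$ solves the flow equation and that $E=E_0+\hbar E_1$ is carried by the flow. If $E_0[L]\to0$ as $L\to0$ and $E_1$ is odd, then $E=0$.
\end{lemma}

\begin{proof}
By \eqref{linear}, $\dd_LE_0=\{I_0,E_0\}_{\dot P_L}$. The bracket raises polynomial degree, so a lowest nonzero Taylor coefficient of $E_0$ would be independent of $L$. It also tends to zero, so $E_0=0$. Now \eqref{linear} gives $\dd_LE_1=\{I_0,E_1\}_{\dot P_L}$. A lowest nonzero coefficient of $E_1$ would be odd and independent of $L$, which contradicts Lemma \ref{integrate}.
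\end{proof}

\subsection{The Parity of the Wheels}
Let $T$ be $K_L$ or $\dot P_L$, and put $X=[a,-]$. Differentiating \eqref{trees} gives $\delta a=(1+P_LX)^{-1}\delta A$, so the derivative of the map $A\mapsto\frac12[a,a]$ is
\[
M=\sum_{k\ge0}(-1)^kX(P_LX)^k .
\]
Joining the root of a tree to one of its leaves takes a supertrace:
\[
\triangle_TI_0[L]=\pm\Str(TM).
\]
The overall sign plays no role. For Schwartz $A$, each Taylor coefficient of $TM$ has a Schwartz function as its kernel. Moreover $\Str(TM)=(-1)^{|T||M|}\Str(MT)$, since in momentum space both sides are the same absolutely convergent integral over the loop momentum.

\begin{lemma}\label{even}
If $m$ is even, then $\triangle_TI_0[L]=0$.
\end{lemma}

\begin{proof}
The operators $X$ and $P_L$ have odd degree, with $X^t=-X$ and $P_L^t=P_L$. Hence $(P_LX)^t=XP_L$, and
\[
\big(X(P_LX)^k\big)^t=-(XP_L)^kX=-X(P_LX)^k .
\]
Thus $M^t=-M$, whereas $T^t=T$. By \eqref{str},
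\[
\Str(TM)=\Str\big((TM)^t\big)=-(-1)^{|T||M|}\Str(MT)=-\Str(TM).\qedhere
\]
\end{proof}

\begin{lemma}\label{odd}
If $m$ is odd, then $\triangle_TI_0[L]$ is an odd family.
\end{lemma}

\begin{proof}
The Taylor coefficients of $a$ are sums of trees, so they have even symbols. It therefore suffices to treat $\Str(TX(P_LX)^k)$ as a functional of $a$. By \eqref{symbols}, its symbol is a finite sum of polynomials in $p$, independent of $L$, multiplied by integrals
\[
\int_{\RR^N}q^\alpha e^{-Lq^2}\prod_{i=1}^kL\,g\big(L(q+\ell_i(p))^2\big)\,\d q .
\]
Here $q$ is the momentum on the edge $T$, and each $\ell_i(p)$ is a sum of external momenta. Substituting $q=u/r$ turns this integral into $r^{2k-|\alpha|-N}h(rp)$, where
\[
h(p)=\int_{\RR^N}u^\alpha e^{-u^2}\prod_{i=1}^kg\big((u+\ell_i(p))^2\big)\,\d u .
\]
The bound on $g$ shows that $h$ is admissible. The substitution $u\mapsto-u$ shows that $h(-p)=(-1)^{|\alpha|}h(p)$. So replacing $r$ by $-r$ multiplies $r^{2k-|\alpha|-N}h(rp)$ by $(-1)^N=-1$.
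\end{proof}

\begin{proof}[Proof of Theorem \ref{quantization}]
By the last two lemmas, $\triangle_{\dot P_L}I_0$ and $\triangle_{K_L}I_0$ are odd for every $m$. They depend only on $A$. By Lemma \ref{integrate} and induction on polynomial degree, the equation
\[
\dd_LI_1=\triangle_{\dot P_L}I_0+\{I_0,I_1\}_{\dot P_L}
\]
has a unique odd solution. This solution has degree zero, depends only on $A$, and vanishes if $m$ is even.

Put $I[L]=I_0+\hbar I_1$. Since $I_1$ has no $B$-legs, $\triangle_TI_1=\{I_1,I_1\}_T=0$. So the flow equation holds to all orders in $\hbar$. Decay and locality hold because $I_0$ is even, $I_1$ is odd and $I_0[0]=I$. Finally,
\[
\Theta=\Big(QI_0+\tfrac12\{I_0,I_0\}_{K_L}\Big)+\hbar\Big(QI_1+\{I_0,I_1\}_{K_L}+\triangle_{K_L}I_0\Big).
\]
The first term tends to $QI+\frac12\{I,I\}_\BV=0$ as $L\to0$, and the coefficient of $\hbar$ is odd. Lemma \ref{rigid} gives $\Theta=0$.
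\end{proof}

\begin{remark}
This is the same family as the counterterm-free one used in \cite{EW,GRW}. To see this, let $I_0+\hbar I_1'$ be any solution of the flow equation with $I_1'[L]\to0$ as $L\to0$, a property which the finiteness estimates provide for that family. A lowest nonzero Taylor coefficient of $I_1-I_1'$ would be independent of $L$. The corresponding coefficient of $I_1$ would then have a nonzero limit, which is impossible for an expansion with exponents in $\frac12+\ZZ$. We do not use this comparison.
\end{remark}

\section{Factorization Algebras and Translation Symmetry}

\subsection{Classical Observables}
The complex $\Obs^{\rm cl}(U)$ consists of formal power series on $\cE(U)$. Its differential $\d=Q+\{I,-\}_\BV$ is the cotangent lift of the vector field $A\mapsto QA+\frac12[A,A]$. Its factorization products are ordinary products of functionals, and translations act smoothly by translating the fields.

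Write a constant vector field as $v=v'+v''$, where $v'$ lies in the span of the $\dd_{z_i}$ and $v''$ in the span of the $\dd_{\bar z_i},\dd_{t_j}$. Let $H_v$ be the linear holomorphic function with $\{f,H_v\}_\Pi=\dd_{v'}f$. Following \cite{EW}, let $\eta(v)$ be the cotangent lift of the degree $-1$ affine vector field
\[
A\longmapsto\iota_vA+H_v .
\]

\begin{prop}\label{classical}
The operators $\eta(v)$ make $\Obs^{\rm cl}$ de Rham topological.
\end{prop}

\begin{proof}
They are vector fields compatible with restriction to open subsets, so they are derivations of $\Obs^{\rm cl}$. Since $\iota_v$ is a derivation of the Lie bracket, $[\d,\eta(v)]$ is the lift of
\[
A\longmapsto[Q,\iota_v]A+QH_v+[A,H_v]=\dd_{v''}A+\dd_{v'}A=\dd_vA .
\]
Contractions anticommute and annihilate functions, so $[\eta(u),\eta(v)]=0$.
\end{proof}

\subsection{Quantum Observables}
For $\rho>0$, define $\Phi^\rho$ by multiplying the convolution kernel of $\int_0^1K_s\,\d s$ by a smooth radial cutoff which equals $1$ near the origin and is supported in the ball of radius $\rho$. By a \emph{propagator} we mean one of the operators $P_L$ or $P^\rho=Q^*\Phi^\rho$. Each is $Q^*$ times a scalar convolution. The difference of two propagators is convolution with a Schwartz function, and so is the scalar operator $K_P=1-[Q,P]$.

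Take the quantization of Theorem \ref{quantization} and define $I[P]$ by $e^{I[P]/\hbar}=e^{\hbar\triangle_{P-P_L}}e^{I[L]/\hbar}$. Evaluated on these propagators, the factorization algebra $\Obs^{\rm q}$ of \cite[Chapters 7--9]{CG} has the following description.
\begin{enumerate}
\item An observable is a family of functionals $O[P]$ such that
\[
O[P']e^{I[P']/\hbar}=e^{\hbar\triangle_{P'-P}}\big(O[P]e^{I[P]/\hbar}\big).
\]
The differential is $\d=e^{-I[P]/\hbar}(Q+\hbar\triangle_{K_P})e^{I[P]/\hbar}$.
\item An observable lies in $\Obs^{\rm q}(U)$ if each Taylor coefficient of $O[P^\rho]$ is supported, for all sufficiently small $\rho$, in a compact subset of $U$ independent of $\rho$.
\item Each Taylor coefficient of the factorization product of $O$ and $O'$ agrees, for sufficiently small $\rho$, with that of the ordinary product $O[P^\rho]\,O'[P^\rho]$.
\item Translations act smoothly, and their generators apply $\dd_v$ to each $O[P]$.
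\end{enumerate}

\begin{theorem}\label{quantum}
The factorization algebra $\Obs^{\rm q}$ is de Rham topological.
\end{theorem}

\begin{proof}
Since $\iota_v$ annihilates $I$, the functional $G_v=\eta(v)I=\pm\int B\wedge\dd_{v'}A$ is quadratic, and $QG_v=0$. The homotopy will be
\[
\eta_P(v)=\eta(v)-\{G_v,-\}_P .
\]
This is an affine vector field on $\cE$, with constant part $H_v$ and linear part $\iota_v\pm P\dd_{v'}$. Here $P$ is extended to $\cE$ so as to be self-adjoint for the BV pairing, which makes the linear part skew-adjoint.

The linear parts are contractions composed with scalar Fourier multipliers. They therefore anticommute with one another and annihilate the functions $H_u$, so that $[\eta_P(u),\eta_P(v)]=0$. They also graded commute with $T$ whenever $T$ is $K_P$ or a difference of propagators. Being skew-adjoint, they annihilate the kernel of such a $T$, and hence $[\triangle_T,\eta_P(v)]=0$.

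Put $\cW_P=\eta_P(v)-\hbar^{-1}G_v$. For $T$ as above, the constant $\triangle_TG_v$ is zero, because the symbol of $T\dd_{v'}$ has zero supertrace on $\Lambda$. Thus
\begin{equation}\label{comm}
[\hbar\triangle_T,\cW_P]=-\{G_v,-\}_T .
\end{equation}
When $T=P'-P$, the right side is $\eta_{P'}(v)-\eta_P(v)$, which commutes with $\triangle_T$. Therefore
\begin{equation}\label{intertwine}
e^{\hbar\triangle_{P'-P}}\,\cW_P=\cW_{P'}\,e^{\hbar\triangle_{P'-P}} .
\end{equation}

We claim that $\cW_Pe^{I[P]/\hbar}=0$. First let $\kappa$ be the derivative along the constant field $A=1$. It commutes with $\triangle_{\dot P_L}$, it annihilates $I$, and it acts on symbols by setting one momentum to zero. Lemma \ref{rigid} gives $\kappa I[L]=0$. It follows that the derivative of $I[L]$ along the linear function $H_v$ is translation invariant. Its symbols are obtained by differentiating in one momentum and then setting that momentum to zero, an operation which preserves odd families. (Neither derivative has a constant term, as both have degree $-1$.)

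Now consider
\[
E[L]=\eta_{P_L}(v)I[L]-G_v,\qquad\text{so that}\qquad E[L]e^{I[L]/\hbar}=\hbar\,\cW_{P_L}e^{I[L]/\hbar}.
\]
By \eqref{intertwine}, $E$ is carried by the flow. Modulo $\hbar$ it tends to $\eta(v)I-G_v=0$, and its coefficient of $\hbar$ is the odd family $\eta_{P_L}(v)I_1[L]$. Lemma \ref{rigid} gives $E=0$. This proves the claim for $P=P_L$, and \eqref{intertwine} extends it to every $P$.

By the claim, $\eta_P(v)=e^{-I[P]/\hbar}\,\cW_P\,e^{I[P]/\hbar}$. So \eqref{intertwine} shows that $O[P]\mapsto\eta_P(v)O[P]$ takes observables to observables. It preserves $\Obs^{\rm q}(U)$ by (2), since $\eta_{P^\rho}(v)$ enlarges supports by at most $\rho$. It is a derivation by (3), since it is an affine vector field. Finally, \eqref{comm} and $[Q,P]+K_P=1$ give
\begin{align*}
[Q+\hbar\triangle_{K_P},\cW_P]
&=[Q,\eta(v)]-\{G_v,-\}_{[Q,P]}-\{G_v,-\}_{K_P}\\
&=[Q,\eta(v)]-\{\eta(v)I,-\}_\BV\\
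&=\big[Q+\{I,-\}_\BV,\ \eta(v)\big].
\end{align*}
This equals $\dd_v$ by Proposition \ref{classical}. Conjugating by the translation invariant $e^{I[P]/\hbar}$ yields $[\d,\eta_P(v)]=\dd_v$.
\end{proof}

\begin{remark}
The observation in \cite{EW} that these factorization algebras are not locally constant needs no change, provided equivalences are understood in the filtered sense, as in \cite{CG}. The linear observables, with differential $Q$, form a piece of the associated graded complex. On a ball their cohomology contains the dual of the space of holomorphic functions as a summand, and this dual grows strictly with the radius.
\end{remark}

\subsection{Homotopies Commuting with Translations}
We close by showing that the relations \eqref{dR} cannot be supplemented by $[\dd_u,\eta(v)]=0$, whichever homotopies are chosen.

\begin{prop}\label{strict}
No operator $\eta'$ on $\Obs^{\rm cl}(Y)$ of degree $-1$ satisfies both $[\d,\eta']=\dd_{z_1}$ and $[\dd_{w_1},\eta']=0$.
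\end{prop}

\begin{proof}
For $v=\dd_{z_1}$ we have $H_v=w_1$, so $[\dd_{w_1},\eta(v)]=\pm\kappa$, with $\kappa$ as above. If $\eta'$ existed, then $\xi=\eta(v)-\eta'$ would be a cochain map with $[\dd_{w_1},\xi]=\pm\kappa$. Since $\dd_{w_1}$ acts by zero on cohomology, so would $\kappa$. We show that it does not.

Let $\alpha$ and $\beta\,\d^{2n}z$ be the components of $A$ and $B$ which contain no $\d\bar z_i$ or $\d t_j$. Put
\[
O'=\xi_1\cdots\xi_{2n}\,\beta(0),\qquad O=\alpha(0)\,O',\qquad\text{where }\xi_i=\dd_{z_i}\alpha(0).
\]
The $\xi_i$ anticommute. Their product is closed because Hamiltonian vector fields are divergence free. It annihilates $\d(\alpha(0))$ and $\d(\beta(0))$, since every term of these contains some $\xi_i$. Thus $O$ is closed, and $\kappa O=O'$.

Restrict $\alpha$ and $\beta$ to the Heisenberg algebra $\mathfrak n$ of affine holomorphic functions. Then $O'$ becomes a Chevalley--Eilenberg cocycle in $C^{2n}(\mathfrak n;\mathfrak n^\vee)$. Let $\Omega=\bigwedge_i(z_i\wedge w_i)$, and let $\Omega_i$ be the same product with its $i$th factor omitted. In $C_\bullet(\mathfrak n;\mathfrak n)$, the boundary of $\Omega\otimes1$ is $\sum_i\pm(1\wedge\Omega_i)\otimes1$, and the boundary of $(1\wedge z_i\wedge\Omega_i)\otimes w_i$ is $\pm(1\wedge\Omega_i)\otimes1$. So for suitable signs
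\[
\Omega\otimes1+\sum_i\pm(1\wedge z_i\wedge\Omega_i)\otimes w_i
\]
is a cycle. The value of $O'$ on this cycle is $\pm1$, so $O'$ is not exact.
\end{proof}

\end{document}
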